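\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\OO{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Group actions on trees and Kirchberg algebras]{Group actions on trees and the \\ range of their boundary crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
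We ask which Kirchberg algebras come from groups acting on locally finite trees. In our main result we construct one locally finite directed tree $E$ such that every stable UCT Kirchberg algebra has the form $C_0(\partial E)\rtimes_r G$, for a finitely generated group $G$ acting cocompactly on $E$ with free abelian stabilisers. We also determine the unital corners that cocompact actions with such stabilisers produce. For undirected trees we show that $K$-theory constrains the geometry of the action. Finite $K$-groups bound the size of the reduced quotient graph and its indices, the algebra $\OO_2$ essentially only arises from the cubic tree, and the Cuntz algebra $\OO_n$ is a boundary crossed product if and only if $n$ is finite and even.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Boundary actions of groups acting on trees are one of the oldest sources of Kirchberg algebras \cite{Sp91,LS,AD97}. Bass--Serre theory encodes such an action in a graph of groups, and Brownlowe, Mundey, Pask, Spielberg and Thomas showed how to read the crossed product from this data \cite{BMPST}. Exact sequences for its $K$-theory were found by Mundey and Rennie \cite{MR}, and by Brownlowe, Spielberg, Thomas and Wu \cite{BSTW}, whose theory of multitrees covers directed and undirected trees at once. Since UCT Kirchberg algebras are classified by $K$-theory, these sequences identify the algebra attached to any given action. They leave open the inverse problem: which algebras occur?

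The closest earlier result is due to Wu \cite{Wu}, who realised every stable UCT Kirchberg algebra using a directed graph of infinite cyclic groups. As in the models of Spielberg \cite{Sp07} and Katsura \cite{Katsura}, the $K$-theory is stored in an infinite graph which depends on the algebra. With cyclic stabilisers this is unavoidable, because a finite graph then gives finitely generated $K$-groups of equal rank \cite[Theorem~4.19]{BSTW}. Buss and Kranz passed to corners of Wu's models to obtain all unital UCT Kirchberg algebras from partial actions \cite{BuKr}. More recently, Evington and Sibbel built principal groupoid models \cite{ES}, and Curda, Hua and Slutsky obtained $\OO_\infty$ from an action on the Hilbert cube \cite{CHS}. For undirected trees there are many computations \cite{Robertson,CLM,MR,Pask}, but we know of no general restriction on the algebras that can appear.

In this paper we show that, in the directed setting, a single finite graph is enough. Our main result, Theorem~\ref{thm:main}, provides one locally finite directed tree $E$ such that every stable UCT Kirchberg algebra $A$ satisfies
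\[
A\cong C_0(\partial E)\rtimes_r G
\]
for some finitely generated torsion-free group $G$ of automorphisms of $E$. The group has two orbits of vertices and $21$ orbits of edges, and its stabilisers are free abelian. In Theorem~\ref{thm:corners} we give a necessary and sufficient condition for a unital algebra to be a corner of a crossed product of this general kind.

Once the graph is fixed, all of the information has to be stored in a stabiliser $N$. The difficulty is that $K_*(C^*(N))$ is the full exterior algebra of $N$, so that any data placed in $N$ reappears in all of its exterior powers. We deal with this in two steps. We first find four non-injective endomorphisms whose exterior powers have a signed sum with the required cokernel, and with no unwanted contribution in any degree. We then dilate these endomorphisms to automorphisms, and use the identity $\omega+\omega^{-1}-1=0$, for a rotation $\omega$ of order six, to remove everything that the dilation has added.

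The picture changes completely if we forget the orientation. Let $G$ act with amenable stabilisers on a locally finite undirected tree $T$ with more than two ends, and put $A=C(\partial T)\rtimes_r G$. We show that:
\begin{itemize}
	\item the class $[1_A]$ has finite order if and only if the action is cocompact and unimodular;
	\item if $K_0(A)$ and $K_1(A)$ are finite, then the reduced edge-indexed quotient graph belongs to a finite list which depends only on $\abs{K_0(A)}$, and if both groups vanish then it is a single edge with indices $2$ and $3$;
	\item if the stabilisers are abelian, $A$ is simple and $K_0(A)$ is a torsion group, then $K_0(A)$ is finite and $K_1(A)=0$; and
	\item the Cuntz algebra $\OO_n$ occurs as $A$, for some $G$ and $T$, if and only if $n$ is finite and even.
\end{itemize}
So the undirected analogues of Wu's theorem and of Theorem~\ref{thm:main} are false, even up to stable isomorphism, and $\OO_3$ and $\OO_\infty$ are not boundary crossed products for any group acting on a locally finite undirected tree. The relation between $[1_A]$ and the Euler characteristic was known for proper actions \cite{Robertson,CLM,EM}; the point here is that the stabilisers may be infinite. There is one natural question that we do not settle, namely whether every UCT Kirchberg algebra is \emph{stably} isomorphic to some $C(\partial T)\rtimes_r G$ when arbitrary amenable stabilisers are allowed.

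We begin in Section~\ref{sec:prelim} by recalling the exact sequence of \cite{BSTW} and comparing it with the quotient graph. Section~\ref{sec:exterior} contains the linear algebra, which we apply in Section~\ref{sec:directed} to prove our results on directed trees. Undirected trees are the subject of Section~\ref{sec:undirected}.

\section{Preliminaries on group actions on trees}\label{sec:prelim}

\subsection{Trees and boundaries}

We use the conventions of \cite{BSTW}, so a path $e_1e_2\dots$ satisfies $s(e_i)=r(e_{i+1})$. Groups are countable and discrete. Trees are locally finite and nonsingular, meaning that every vertex has finite valence at least two. A \textit{directed tree} is such a tree with an orientation in which every vertex is the range of some edge. An action is \textit{cocompact} if its quotient graph is finite.

The boundary $\partial E$ of a directed tree $E$ consists of the shift-tail equivalence classes of infinite directed paths. For a vertex $x$, the classes of paths with range $x$ form a compact open set $Z(x)$, and these sets are a base for the topology. Equivalent paths with the same range are equal.

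An undirected tree $T$ has a \textit{dual graph} $\widehat T$. Its vertices are the edges of $T$, and it has one edge with range $e$ and source $f$ for each reduced path $ef$ in $T$. Its boundary is defined in the same way, and is equivariantly homeomorphic to $\partial T$ \cite[Proposition~5.3]{BSTW}.

\subsection{The exact sequence}

For the rest of this section, $G$ acts with amenable vertex stabilisers on a directed or undirected tree. In the first case $E$ is the tree itself, and in the second case $E$ is its dual graph. We write $A=C_0(\partial E)\rtimes_r G$ and $V=G\backslash E^0$.

For $e\in E^1$, choose a transversal $\Sigma_e$ for $G_{r(e)}/G_e$, with its natural action of $G_{r(e)}$. There is a unital homomorphism
\[
\theta_e\colon C^*(G_{r(e)})\to M_{\Sigma_e}(C^*(G_{s(e)})),\qquad u_g\mapsto\sum_{h\in\Sigma_e}e_{h,g^{-1}\cdot h}\otimes u_{h^{-1}g(g^{-1}\cdot h)}.
\]
For $i=0,1$ we put $L_i=\bigoplus_{v\in V}K_i(C^*(G_v))$, and we let $\alpha_i\colon L_i\to L_i$ be the sum of the maps $(\theta_e)_*$ over the orbits of edges. The next result is \cite[Theorem~4.8 and Proposition~4.10]{BSTW}. Its amenability hypothesis is checked in \cite[Remark~4.9, Proposition~6.11 and the proof of Theorem~5.4]{BSTW}.

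\begin{thm}[Brownlowe--Spielberg--Thomas--Wu]\label{thm:BSTW}
	The action $G\curvearrowright\partial E$ is amenable, and for $i=0,1$ there is an exact sequence
	\[
	0\to\coker(1-\alpha_i)\to K_i(A)\to\ker(1-\alpha_{1-i})\to 0 .
	\]
	For $x\in E^0$, the class of the identity of $C^*(G_x)$ is sent to $[1_{Z(x)}]\in K_0(A)$.
\end{thm}

\subsection{Comparison with the quotient graph}

Part of $K_0(A)$ depends only on the quotient graph and the indices of the edge stabilisers.

\begin{notation}\label{not:B}
	Define $B\colon\Z[V]\to\Z[V]$ by $Bv=\sum_e[G_{r(e)}:G_e]\,s(e)$, where the sum is over the edges of $G\backslash E$ with range $v$. Put $H=\coker(1-B)$. Let $j\colon\Z[V]\to L_0$ send $v$ to the class of the identity of $C^*(G_v)$. Let $\varepsilon\colon L_0\to\Z[V]$ be induced by the trivial representations, and let $\tau\colon L_0\to\R[V]$ be induced by the canonical traces.
\end{notation}

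Each $\theta_e$ is unital, and $(\Tr\otimes\tau)(\theta_e(u_g))$ equals $\abs{\Sigma_e}$ if $g=1$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:intertwine}
	\alpha_0j=jB,\qquad \tau\alpha_0=B\tau,\qquad \varepsilon j(c)=\tau j(c)=c\quad\text{for }c\in\Z[V].
\end{equation}
In particular, $j$ induces a homomorphism $j_*\colon H\to\coker(1-\alpha_0)\subseteq K_0(A)$.

\begin{prop}\label{prop:comparison}
	The kernel of $j_*$ is a torsion group. If $\Hom(K_1(A),\Z)=0$, then $1-B$ and $j_*$ are both injective.
\end{prop}

\begin{proof}
	Suppose that $j(c)=(1-\alpha_0)x$. Applying $\tau$ gives $c=(1-B)\tau(x)$. A finite rational linear system with a real solution has a rational solution, so $dc=(1-B)c'$ for some integer $d\ge1$ and some $c'\in\Z[V]$. This proves the first claim.

	Now suppose that $\Hom(K_1(A),\Z)=0$. Since $\ker(1-\alpha_0)$ is a quotient of $K_1(A)$, the map $\varepsilon$ vanishes on it. If $(1-B)b=0$, then $j(b)\in\ker(1-\alpha_0)$, and so $b=\varepsilon j(b)=0$. With $c,x,d,c'$ as above, the element $dx-j(c')$ also lies in $\ker(1-\alpha_0)$. Hence $c'=d\varepsilon(x)$, and so $c=(1-B)\varepsilon(x)$ is zero in $H$.
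\end{proof}

\section{Signed sums on exterior algebras}\label{sec:exterior}

In this section we construct the automorphisms that will label the edges of our graphs of groups. For a free abelian group $M$ we write $\Lambda M=\bigoplus_{d\ge0}\Lambda^dM$ for its exterior algebra, and $\Lambda c$ for the ring endomorphism induced by an endomorphism $c$ of $M$. A \textit{monomial} is a nonzero wedge product of elements of a chosen basis.

\begin{defin}
	A \textit{signed sum} on $M$ is an operator $\Theta=\sum_{l}\epsilon_l\Lambda c_l$ on $\Lambda M$, where the sum is finite, each $\epsilon_l$ is $\pm1$, and each $c_l$ is an endomorphism of $M$. Repetitions are allowed. We regard the list of terms as part of the data.
\end{defin}

An operator $\Theta$ is \textit{locally nilpotent} if every element is killed by some power of $\Theta$. In that case $1-\Theta$ is bijective.

\subsection{Prescribing the cokernel}

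We first allow arbitrary endomorphisms.

\begin{prop}\label{prop:cokernel}
	Let $Y_0$ and $Y_1$ be countable abelian groups. There is a signed sum $\Theta$ on a free abelian group of countably infinite rank, with three positive terms and one negative term, such that $1-\Theta$ is injective, and its cokernel is $Y_0$ in even degrees and $Y_1$ in odd degrees.
\end{prop}

The proof rests on the following lemma. Let $M$ be the free abelian group with basis $\{m_{i,k}:0\le k\le i\}$. Define an endomorphism $a$ of $M$ by $am_{i,k}=m_{i,k-1}$ for $k>0$, and $am_{i,0}=0$.

\begin{lemma}\label{lem:countdown}
	For each countable abelian group $Y$ there is an endomorphism $b$ of $M$ such that $1-\Lambda a-\Lambda b$ is bijective on $\Lambda^dM$ for $d\ne1$, and is injective with cokernel $Y$ on $\Lambda^1M$.
\end{lemma}

\begin{proof}
	Let $F$ be free abelian with basis $f_0,f_1,\dots$. There is a surjection $F\to Y$ whose kernel has infinite rank, and this kernel is isomorphic to $F$. So there is an endomorphism $S$ of $F$ such that $1-S$ is injective with cokernel $Y$. Define $\iota\colon F\to M$ by $\iota f_i=m_{i,i}$. Define $\pi\colon M\to F$ by $\pi m_{i,0}=f_i$ and $\pi m_{i,k}=0$ for $k>0$. Put $b=\iota S\pi$ and $\Theta=\Lambda a+\Lambda b$.

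	In degree $0$ we have $1-\Theta=-1$. In degree $1$, the map $1-a$ is bijective and $\pi(1-a)^{-1}\iota=1$. We have
	\[
	1-a-b=(1-a)(1-X\pi),\qquad\text{where } X=(1-a)^{-1}\iota S.
	\]
	The operators $1-X\pi$ and $1-\pi X=1-S$ have isomorphic kernels and isomorphic cokernels, which proves the claim in degree $1$.

	Now let $d\ge2$, and consider a monomial $m_{i_1,k_1}\wedge\dots\wedge m_{i_d,k_d}$. Put $k=\min_lk_l$. The operator $\Lambda b$ kills the monomial unless every $k_l$ is zero. The operator $\Lambda a$ kills it if $k=0$, and otherwise lowers every $k_l$ by one. So if the $k_l$ are not all equal, then $\Theta^{k+1}$ kills the monomial. If they are all equal, then $\Theta^{k+1}$ sends it to a combination of monomials $m_{n_1,n_1}\wedge\dots\wedge m_{n_d,n_d}$. Here the $n_l$ are distinct, so the first case applies. Thus $\Theta$ is locally nilpotent on $\Lambda^dM$.
\end{proof}

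\begin{proof}[Proof of Proposition~\ref{prop:cokernel}]
	Let $b_0$ and $b_1$ be given by Lemma~\ref{lem:countdown} for $Y_0$ and $Y_1$. On $M\oplus\Z z$, consider
	\[
	\Theta=\Lambda(a\oplus1)+\Lambda(b_1\oplus0)+\Lambda(b_0\oplus1)-\Lambda(b_0\oplus0).
	\]
	We have $\Lambda(M\oplus\Z z)=\Lambda M\oplus(\Lambda M\wedge z)$. The operator $\Theta$ acts on the first summand as $\Lambda a+\Lambda b_1$, and on the second as $\Lambda a+\Lambda b_0$. So $1-\Theta$ is injective, and its cokernel is $Y_1$ in degree $1$, is $Y_0$ in degree $2$, and vanishes in all other degrees.
\end{proof}

\subsection{Dilating to automorphisms}

The edge maps of a graph of groups must be injective, and their images must have finite index if the tree is to be locally finite. The next result shows that this costs nothing.

\begin{prop}\label{prop:dilation}
	Let $\Theta$ be a signed sum on a free abelian group $M$ of countably infinite rank, with $p$ positive and $q$ negative terms. There is a signed sum $\widehat\Theta$ of \emph{automorphisms} of $N=\bigoplus_{t\in\Z}M$, with $2p+q$ positive and $p+2q$ negative terms, such that in each degree
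	\[
	\ker(1-\widehat\Theta)\cong\ker(1-\Theta)\qquad\text{and}\qquad\coker(1-\widehat\Theta)\cong\coker(1-\Theta).
	\]
\end{prop}

To prove this we need some notation and a lemma.

\begin{notation}
	Fix a basis $f_1,f_2,\dots$ of $M$. Write $f_{n,t}$ for the copy of $f_n$ in the summand of $N$ indexed by $t$, and call $t$ its \textit{height}. Let $W$ and $U$ be the spans of the basis elements of positive and of negative height, so that $N=W\oplus M\oplus U$. Let $\sigma$ be the shift $f_{n,t}\mapsto f_{n,t+1}$ on $W$.

	Choose a sequence $(m_k,n_k)_{k\ge1}$ of pairs of distinct positive integers in which every such pair occurs infinitely often. Let $\Pi_k\subseteq W$ be the span of $f=f_{m_k,2^k}$ and $f'=f_{n_k,2^k}$. Let $\omega$ be the automorphism of $N$ which acts on each $\Pi_k$ by $f\mapsto f'$ and $f'\mapsto f'-f$, and which fixes all other basis elements. On $\Pi_k$ we have $\det\omega=1$ and $\omega+\omega^{-1}=1$. Put
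	\[
	\kappa=\Lambda\omega+\Lambda\omega^{-1}-1.
	\]
\end{notation}

\begin{lemma}\label{lem:kill}
	The operator $\kappa\circ\Lambda\sigma$ is locally nilpotent on $\Lambda^dW$ for every $d\ge1$.
\end{lemma}

\begin{proof}
	The operator sends a monomial with heights $t_1,\dots,t_d$ to a combination of monomials with heights $t_1+1,\dots,t_d+1$. So it is enough to consider monomials for which $\min_lt_l>\max_lt_l-\min_lt_l$. This condition is preserved by $\Lambda\sigma$, and it implies that at most one power of $2$ occurs among the heights. Hence such a monomial has factors in at most one of the planes $\Pi_k$. If it has no factors or two factors in that plane, then $\Lambda\omega$ fixes it, and so does $\kappa$. If it has exactly one factor there, then $\kappa$ kills it, because $\omega+\omega^{-1}-1=0$ on $\Pi_k$.

	So $\kappa\circ\Lambda\sigma$ simply shifts the monomial until exactly one of its factors lies in one of the planes, and then kills it. To see that this happens, let $f_{m,t}$ be one of the factors, and choose $n$ which is not the first index of any factor. Choose $k$ with $(m_k,n_k)=(m,n)$ and $2^k>t$. After $2^k-t$ shifts, exactly one factor lies in $\Pi_k$.
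\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dilation}]
	We imitate the unitary dilation of a contraction. For an endomorphism $c$ of $M$, define $\widehat c\colon N\to N$ by
	\[
	(\widehat cx)_t=x_{t-1}\quad\text{for }t\ne0,\qquad (\widehat cx)_0=x_{-1}+cx_0 .
	\]
	This is an automorphism: if $y=\widehat cx$, then $x_{t-1}=y_t$ for $t\neq0$, and $x_{-1}=y_0-cy_1$. Write $\Theta=\sum_l\epsilon_l\Lambda c_l$, and put
	\[
	\widehat\Theta=\kappa\circ\sum_l\epsilon_l\Lambda\widehat c_l=\sum_l\epsilon_l\big(\Lambda(\omega\widehat c_l)+\Lambda(\omega^{-1}\widehat c_l)-\Lambda\widehat c_l\big).
	\]
	This signed sum has the stated numbers of terms.

	Give the basis elements of $W$, $M$ and $U$ the weights $0$, $1$ and $2$ respectively, and filter $\Lambda^dN$ by total weight. The filtration is finite. The automorphism $\omega$ preserves weights. Modulo terms of lower weight, $\widehat c$ acts as $\sigma\oplus c\oplus\sigma'$, where $\sigma'$ is the shift on $U$ which kills the elements of height $-1$. So $\widehat\Theta$ preserves the filtration. The associated graded group is the direct sum of the groups $\Lambda^{d_1}W\otimes\Lambda^{d_2}M\otimes\Lambda^{d_3}U$ with $d_1+d_2+d_3=d$, and on each of these $\widehat\Theta$ induces
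	\[
	(\kappa\circ\Lambda\sigma)\otimes\Theta\otimes\Lambda\sigma'.
	\]
	If $d_1\ge1$ this is locally nilpotent by Lemma~\ref{lem:kill}. If $d_3\ge1$ it is locally nilpotent because $\sigma'$ is. The only remaining summand is $\Lambda^dM$, where the induced operator is $\Theta$. Thus $1-\widehat\Theta$ is bijective on every graded summand except $\Lambda^dM$, and the result follows from the snake lemma.
\end{proof}

\section{Group actions on directed trees}\label{sec:directed}

We can now state our main result.

\begin{thm}\label{thm:main}
	There is a locally finite directed tree $E$ with the following property. For every stable UCT Kirchberg algebra $A$ there is a finitely generated torsion-free group $G$ of automorphisms of $E$, with two orbits of vertices, $21$ orbits of edges and free abelian vertex stabilisers, such that
	\[
	C_0(\partial E)\rtimes_r G\cong A .
	\]
\end{thm}

In Section~\ref{subsec:construction} we turn signed sums into group actions and prove the theorem. In Section~\ref{subsec:corners} we treat unital corners.

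\subsection{From signed sums to graphs of groups}\label{subsec:construction}

Let $N$ be free abelian with basis $\{n_t:t\in\Z\}$. Suppose that $\Gamma$ is a finite connected directed graph, and that each edge $e$ is labelled by an isomorphism $\varphi_e\colon N_e\to N$, where $N_e\le N$ has finite index. We obtain a directed graph of groups by placing $N$ at each vertex and $N_e$ at each edge $e$. The group $N_e$ embeds at $r(e)$ by inclusion and at $s(e)$ by $\varphi_e$.

The fundamental group $G$ of this graph of groups acts on a directed tree $E$ with quotient $\Gamma$ (see \cite{Serre,Bass} and \cite[Section~3]{Wu}). If $x$ is a lift of $r(e)$, then $[N:N_e]$ lifts of $e$ have range $x$. If $x$ is a lift of $s(e)$, then one lift of $e$ has source $x$. So $E$ is locally finite, and it depends only on $\Gamma$ and the indices $[N:N_e]$.

Since $N$ is abelian, every vertex stabiliser is canonically identified with $N$. Under these identifications a lift of $e$ has stabiliser $N_e$ inside the stabiliser of its range, and its inclusion into the stabiliser of its source is $\varphi_e$. Recall that $K_*(C^*(N))$ is naturally isomorphic to $\Lambda N$, graded by parity. The map $(\theta_e)_*$ on $\Lambda N$ depends only on the label $\varphi_e$, and it equals $\Lambda\varphi_e$ when $N_e=N$.

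\begin{notation}\label{not:graph}
	Let $\rho$ be the automorphism $n_t\mapsto n_{t+1}$ of $N$. Let $N'$ be the subgroup of elements with even $n_0$-coefficient, and let $\eta\colon N'\to N$ be the isomorphism which halves that coefficient.

	Let $\Theta_1,\dots,\Theta_k$ be signed sums of automorphisms of $N$. We define a labelled graph $\Gamma$ with vertices $v_1,w_1,\dots,v_k,w_k$. By a \textit{pair of type $(m,l)$} we mean two edges with range $v_m$ and the same label, one with source $v_l$ and the other with source $w_l$. For each $m$, the graph has the following edges:
	\begin{enumerate}[(1)]
		\item for each positive term $\Lambda\varphi$ of $\Theta_m$, a loop at $v_m$ labelled $\varphi$;
		\item for each negative term $-\Lambda\varphi$ of $\Theta_m$, an edge with range $v_m$ and source $w_m$ labelled $\varphi$;
		\item an edge with range $w_m$ and source $v_m$, and two loops at $w_m$, all labelled by the identity;
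		\item three pairs of type $(m,m)$, labelled $\rho$, $\rho^{-1}$ and $\eta$; and
		\item for each $l\ne m$, a pair of type $(m,l)$ labelled by the identity.
	\end{enumerate}
	We write $G\curvearrowright E$ for the resulting action, and $\Theta$ for $\bigoplus_m\Theta_m$.
\end{notation}

The vertices $w_m$ will supply the minus signs, and the pairs will cancel in $K$-theory. This device is adapted from the matrices used by Katsura \cite[Lemma~6.4]{Katsura}.

\begin{prop}\label{prop:construction}
	With Notation~\ref{not:graph}, the group $G$ is finitely generated and torsion-free, and it acts faithfully on $E$. The crossed product $A=C_0(\partial E)\rtimes_r G$ is a stable UCT Kirchberg algebra with
	\[
	K_0(A)\cong\coker(1-\Theta)_{\mathrm{even}}\oplus\ker(1-\Theta)_{\mathrm{odd}},\quad
	K_1(A)\cong\coker(1-\Theta)_{\mathrm{odd}}\oplus\ker(1-\Theta)_{\mathrm{even}} .
	\]
	If $x$ is a lift of $v_m$ (respectively $w_m$), then $[1_{Z(x)}]$ corresponds to the class of $1$ (respectively $-1$) in the degree zero part of $\coker(1-\Theta_m)$.
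\end{prop}

We need two lemmas about the boundary action.

\begin{lemma}\label{lem:topfree}
	The action $G\curvearrowright\partial E$ is topologically free.
\end{lemma}

\begin{proof}
	Suppose that $g\in G$ fixes every point of some $Z(x)$. We must show that $g=1$. The graph $\Gamma$ is strongly connected and has two loops at $w_1$. So there is an infinite path $\lambda$ with range $x$ whose image in $\Gamma$ is not eventually periodic. Some tail of $g\cdot\lambda$ is a tail of $\lambda$. The two paths have the same image in $\Gamma$, so these tails begin at the same position. Hence $g$ fixes a vertex $y$ on $\lambda$.

	For each infinite path $\mu$ with range $y$, the paths $\mu$ and $g\cdot\mu$ are equivalent and have the same range, so they are equal. Thus $g$ fixes every path with range $y$. After moving $y$ along such a path, we may assume that it is a lift of $v_1$.

	Let $S\subseteq N=G_y$ be the subgroup which fixes every path with range $y$. It does not depend on the choice of the lift $y$. If $e$ is a loop at $v_1$, then each element of $S$ fixes a lift of $e$ with range $y$, together with all paths whose range is the source of that lift. So $S\subseteq N_e$ and $\varphi_e(S)\subseteq S$. In particular, $S$ is invariant under $\rho$ and $\rho^{-1}$, and $S\subseteq N'$ with $\eta(S)\subseteq S$. If $S\neq0$, then applying a power of $\rho$ gives an element of $S$ with nonzero $n_0$-coefficient. Applying $\eta$ repeatedly then gives an element of $S$ outside $N'$, which is impossible. So $S=0$ and $g=1$.
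\end{proof}

\begin{lemma}\label{lem:noncompact}
	The space $\partial E$ is not compact.
\end{lemma}

\begin{proof}
	Every vertex of $E$ is the source of at least one edge and the range of at least two. So we can choose edges $e_t$ and $f_t$, for $t\ge1$, with $s(e_{t+1})=r(e_t)=r(f_t)$ and $f_t\neq e_t$. Let $\xi_t\in\partial E$ be the class of a path beginning with $f_t$. Let $C_t$ be the component of $E\setminus\{e_t\}$ containing $r(e_t)$. The path defining $\xi_t$ stays in $C_t$, whereas a path with range outside $C_t$ cannot enter $C_t$. So $\xi_t\in Z(x)$ implies $x\in C_t$. The sets $C_t$ decrease and have empty intersection. Hence no finite union of sets $Z(x)$ contains every $\xi_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
	The edges labelled by the identity contain a spanning tree of $\Gamma$. So $G$ is generated by one copy of $N$ and finitely many stable letters. The stable letter of a loop labelled $\rho$ conjugates each $n_t$ to the next one, and so $G$ is finitely generated. Each element of finite order fixes a vertex, so $G$ is torsion-free. Faithfulness follows from Lemma~\ref{lem:topfree}.

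	Since $\Gamma$ is strongly connected and has a loop with an entrance, the boundary action is minimal and locally contractive \cite[Propositions~6.1 and~6.2]{BSTW}. It is amenable by Theorem~\ref{thm:BSTW}, and topologically free by Lemma~\ref{lem:topfree}. So $A$ is simple \cite{AS}, purely infinite \cite{LS,AD97} and nuclear \cite{AD87}, and it satisfies the UCT \cite{Tu}. It is nonunital by Lemma~\ref{lem:noncompact}, and hence stable \cite{Zhang}.

	For the $K$-theory, write elements of $L_0\oplus L_1$ as $(x,y)$, where $x$ and $y$ in $(\Lambda N)^k$ are the components at the vertices $v_m$ and $w_m$ respectively. Write $\Theta=P-Q$, where $P$ and $Q$ collect the positive and the negative terms. The two edges of a pair induce the same map on $\Lambda N$. So there is a parity-preserving operator $R$ on $(\Lambda N)^k$ such that $\alpha=\alpha_0\oplus\alpha_1$ is given by
	\[
	\alpha(x,y)=\big((P+R)x+y,\ (Q+R)x+2y\big).
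	\]
	Therefore
	\[
	\begin{pmatrix}1&-1\\0&1\end{pmatrix}(1-\alpha)=\begin{pmatrix}1-\Theta&0\\-(Q+R)&-1\end{pmatrix}.
	\]
	It follows that $\ker(1-\alpha)\cong\ker(1-\Theta)$, and that $(x,y)\mapsto x-y$ induces an isomorphism $\coker(1-\alpha)\cong\coker(1-\Theta)$. The kernel is free abelian, so the sequences in Theorem~\ref{thm:BSTW} split. This gives the formulae, and the description of $[1_{Z(x)}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Apply Proposition~\ref{prop:cokernel} with $Y_i=K_i(A)$, and then apply Proposition~\ref{prop:dilation}. We obtain a signed sum $\Theta_1$ of automorphisms of a free abelian group of countably infinite rank, which we identify with $N$. It has seven positive and five negative terms, and $1-\Theta_1$ is injective with cokernel $K_*(A)$.

	Now use Notation~\ref{not:graph} with $k=1$. The graph $\Gamma$ has two vertices and $7+5+3+6=21$ edges. The two edges labelled $\eta$ have index $2$, and all other edges have index $1$. So the tree $E$ does not depend on $A$. By Proposition~\ref{prop:construction}, the algebra $C_0(\partial E)\rtimes_r G$ is a stable UCT Kirchberg algebra with the same $K$-groups as $A$. The two algebras are isomorphic by the Kirchberg--Phillips theorem \cite{Phillips}.
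\end{proof}

\subsection{Unital corners}\label{subsec:corners}

Each compact open set $U\subseteq\partial E$ determines a unital corner of the crossed product. Without cocompactness, all unital UCT Kirchberg algebras arise in this way \cite{BuKr}. For cocompact actions we have the following exact answer.

\begin{thm}\label{thm:corners}
	Let $D$ be a unital UCT Kirchberg algebra. The following are equivalent.
	\begin{enumerate}[(i)]
		\item There are a cocompact action of a group $G$ on a directed tree $E$, with free abelian vertex stabilisers and minimal boundary action, and a compact open set $U\subseteq\partial E$, such that $D\cong1_U(C_0(\partial E)\rtimes_r G)1_U$.
		\item For some $n\ge0$, the class $[1_D]$ lies in a finitely generated direct summand of $K_0(D)$ of rank $n$, and $\Z^n$ is a direct summand of $K_1(D)$.
	\end{enumerate}
\end{thm}

\begin{proof}
	Suppose (i). The corner is full, by minimality. The dual of a free abelian group is connected, so $\tau$ takes values in $\Z[V]$. By Equation~\eqref{eq:intertwine}, the decomposition $L_0=j(\Z[V])\oplus\ker\tau$ is invariant under $\alpha_0$. The groups $L_i$ are free abelian, so the sequences in Theorem~\ref{thm:BSTW} split. Hence $\coker(1-B)$ is a direct summand of $K_0(D)$, and $\ker(1-B)$ is a direct summand of $K_1(D)$. Since $V$ is finite, these groups are finitely generated and have the same rank. Finally, $U$ is a finite disjoint union of sets $Z(x)$, so $[1_U]\in\coker(1-B)$. This proves (ii).

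	Now suppose (ii). Write $K_0(D)=Y_0\oplus F$ and $K_1(D)=Y_1\oplus\Z^n$, where $[1_D]\in F=\bigoplus_{m=2}^k\Z/d_m\Z$ and exactly $n$ of the integers $d_m\ge0$ are zero. Construct $\Theta_1$ from $Y_0$ and $Y_1$ as in the proof of Theorem~\ref{thm:main}. The zero endomorphism induces the projection $\Lambda0$ onto degree zero. For $m\ge2$, let $\Theta_m$ be obtained by applying Proposition~\ref{prop:dilation} to the signed sum $(1-d_m)\Lambda0$. Then $1-\Theta_m$ is multiplication by $d_m$ in degree zero, and is bijective in all other degrees.

	By Proposition~\ref{prop:construction}, the resulting crossed product has the same $K$-groups as $D$. The classes $[1_{Z(x)}]$ include a generator of each $\Z/d_m\Z$ and its negative, so $[1_D]$ corresponds to a nonempty sum of such classes. The space $\partial E$ contains arbitrarily many disjoint sets $Z(x)$, and each of them contains sets $Z(y)$ with $y$ over any given vertex of $\Gamma$. So this sum equals $[1_U]$ for some nonempty compact open $U$. The Kirchberg--Phillips theorem now gives (i).
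\end{proof}

\begin{remark}
	The algebra $\OO_\infty$ fails (ii), and other amenable stabilisers do not help. Indeed, if the action is cocompact and $K_1(A)=0$, then $H$ is finite by Proposition~\ref{prop:comparison}, and so every class $[1_U]$ has finite order.
\end{remark}

\section{Group actions on undirected trees}\label{sec:undirected}

In this section $G$ acts on an undirected tree $T$ with more than two ends, and $A=C(\partial T)\rtimes_r G$. After subdividing $T$ if necessary, we may assume that there are no inversions. We also assume that the vertex stabilisers are amenable. This is automatic when $A$ is nuclear: each $G_x$ preserves a probability measure on $\partial T$, so there is a conditional expectation of $A$ onto $C^*_r(G_x)$.

In Section~\ref{subsec:rigidity} we show how $K_*(A)$ constrains the quotient graph. We then specialise to abelian stabilisers in Section~\ref{subsec:abelian}, and to Cuntz algebras in Section~\ref{subsec:cuntz}.

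\subsection{Rigidity of the quotient graph}\label{subsec:rigidity}

Write $\Gamma=G\backslash T$, and write $i(e)=[G_{r(e)}:G_e]$ for the \textit{index} of $e\in\Gamma^1$. A \textit{geometric edge} is a pair $\{e,\overline e\}$. Following Bass and Kulkarni \cite{BK}, we call the action \textit{unimodular} if there is a positive function $\nu$ on $\Gamma^0\cup\Gamma^1$ with $\nu(e)=\nu(\overline e)$ and $\nu(r(e))=i(e)\nu(e)$ for all $e\in\Gamma^1$. Such a function always exists when $\Gamma$ is a tree, and it can be taken to be rational whenever it exists.

The action is \textit{reduced} if $i(e)\ge2$ whenever $r(e)\ne s(e)$. If $i(e)=1$ and $r(e)\neq s(e)$, then the lifts of $e$ form disjoint finite stars, and collapsing these does not change the boundary action. So any cocompact action can be made reduced without changing $A$.

\begin{thm}\label{thm:rigidity}
	With $G$, $T$, $\Gamma$ and $A$ as above, the following hold.
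	\begin{enumerate}[(1)]
		\item The class $[1_A]$ has finite order if and only if the action is cocompact and unimodular.
		\item If $K_0(A)$ is a torsion group, then $\Gamma$ is a finite tree.
		\item Suppose that the action is reduced, that $K_0(A)$ has finite order $k$, and that $\Hom(K_1(A),\Z)=0$. Then $\Gamma$ has at most $\max\{1,\log_2k\}$ geometric edges, and all indices are at most $k+2$. If $k=1$, then $\Gamma$ is a single geometric edge with indices $2$ and $3$.
	\end{enumerate}
\end{thm}

In the last case $T$ is the barycentric subdivision of the cubic tree, and $G$ acts transitively on the oriented edges of the cubic tree. To prove the theorem, we describe the group $H$ of Notation~\ref{not:B} for the dual graph $\widehat T$.

\begin{lemma}\label{lem:presentation}
	The group $H$ is generated by $\Gamma^1$ and an element $u$ with $j_*(u)=[1_A]$, and it has the defining relations
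	\begin{equation}\label{eq:relations}
		e+\overline e=u\quad(e\in\Gamma^1),\qquad\sum_{r(e)=v}i(e)\,e=u\quad(v\in\Gamma^0).
	\end{equation}
\end{lemma}

\begin{proof}
	We have $V=\Gamma^1$. Put $u_v=\sum_{r(e)=v}i(e)\,e$. Counting the reduced paths of length two which begin with a given lift of $e$ gives
	\begin{equation}\label{eq:B}
		Be=u_{s(e)}-\overline e .
	\end{equation}
	So the relations of $H$ are $e+\overline e=u_{s(e)}$. Replacing $e$ with $\overline e$ shows that $u_{s(e)}=u_{r(e)}$ in $H$. As $\Gamma$ is connected, all the $u_v$ have the same image $u$. For an edge $f$ of $T$, the sets $Z(f)$ and $Z(\overline f)$ partition $\partial T$, so $j_*(u)=[1_A]$.
\end{proof}

Suppose that the action is cocompact and unimodular. Put
\[
\chi=\sum_{v\in\Gamma^0}\frac1{\nu(v)}-\sum_{\{e,\overline e\}}\frac1{\nu(e)}=\sum_{v\in\Gamma^0}\frac{1-d(v)/2}{\nu(v)},
\]
where $d(v)=\sum_{r(e)=v}i(e)$ is the valence of a lift of $v$. All valences are at least two and some valence is at least three, so $\chi<0$.

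\begin{lemma}\label{lem:order}
	If $\Gamma$ is a finite tree, then $H$ is finite and
	\[
	\abs{H}=\abs{\chi}\,\prod_{v\in\Gamma^0}\nu(v)\prod_{\{e,\overline e\}}\nu(e)^{-1}.
	\]
\end{lemma}

\begin{proof}
	Orient $\Gamma$, and use the relations $\overline e=u-e$ to eliminate the negatively oriented edges. The relations at the vertices then form a square matrix, with a column for $u$ and a column for each positively oriented edge. Divide the row of $v$ by $\nu(v)$, and multiply the column of $e$ by $\nu(e)$. The edge columns become the signed incidence matrix of $\Gamma$, and the sum of all the rows becomes $(-\chi,0,\dots,0)$. Deleting one row from the incidence matrix of a tree leaves a matrix of determinant $\pm1$. So the rescaled matrix has determinant $\pm\chi$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
	By Proposition~\ref{prop:comparison}, the class $[1_A]$ has finite order if and only if $u=0$ in $H\otimes\Q$.

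	For (1), first suppose that the action is cocompact and unimodular. Dividing the relation at $v$ by $\nu(v)$ and summing over $v$ gives $\chi u=0$ in $H\otimes\Q$, so $u=0$ there. Conversely, suppose that $u=0$ in $H\otimes\Q$. Then in the rational vector space with basis $\Gamma^1\cup\{u\}$ we have
	\[
	u=\sum_{v}h(v)\Big(\sum_{r(e)=v}i(e)\,e-u\Big)+\sum_{\{e,\overline e\}}h'(e)\,(e+\overline e-u),
	\]
	where $h$ and $h'$ are finitely supported and $h'(e)=h'(\overline e)$. Comparing coefficients gives
	\[
	i(e)h(r(e))=-h'(e)=i(\overline e)h(s(e))\qquad\text{for all }e\in\Gamma^1.
	\]
	The functions $h$ and $h'$ are not both zero, so by connectedness they vanish nowhere. Hence $\Gamma$ is finite. Taking $\nu=1/\abs{h}$ on vertices and $\nu=1/\abs{h'}$ on edges shows that the action is unimodular.

	For (2), the graph $\Gamma$ is finite by (1), and $H$ is a torsion group by Proposition~\ref{prop:comparison}. If $\Gamma$ has $m$ geometric edges, then $H$ has a presentation with $m+1$ generators and $\abs{\Gamma^0}$ relations. So $m+1\le\abs{\Gamma^0}$, and the connected graph $\Gamma$ is a tree.

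	For (3), we know that $\Gamma$ is a finite tree with $m\ge1$ geometric edges, and $\abs{H}\le k$ by Proposition~\ref{prop:comparison}. Choose $w\in\Gamma^0$ with $\nu(w)$ maximal. For $v\ne w$, let $e_v$ be the edge with range $v$ on the geodesic between $v$ and $w$. Put $a_v=i(e_v)$ and $b_v=i(\overline{e_v})$, which are both at least $2$. The geometric edges correspond bijectively to the vertices $v\neq w$, and $\nu(v)=a_v\nu(e_v)$. So Lemma~\ref{lem:order} becomes
	\[
	\abs{H}=\Big(\prod_{v\ne w}a_v\Big)\Big(\sum_{v\ne w}c_v-1\Big),\qquad\text{where }c_v=(a_v-1)\frac{\nu(w)}{\nu(v)} .
	\]
	Since $\nu(w)\ge\nu(v)$, we have $c_v\ge1$. Since $\nu(w)\ge\nu(s(e_v))=b_v\nu(e_v)$, we also have $c_v\ge(1-1/a_v)b_v\ge b_v/2$.

	If $m\ge2$, then $\sum_{v'}c_{v'}-1\ge c_v$ for each $v$. Hence $\abs{H}\ge2^m$, and $\abs{H}\ge a_v$ and $\abs{H}\ge b_v$ for each $v$. If $m=1$ and the two indices are $a$ and $b$, then the formula reads $(a-1)(b-1)=\abs{H}+1$. All the claims in (3) follow.
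\end{proof}

\subsection{Example: abelian vertex stabilisers}\label{subsec:abelian}

Wu's models have infinite cyclic stabilisers, and those of Theorem~\ref{thm:main} have free abelian stabilisers. The next result shows that neither theorem holds for undirected trees, even up to stable isomorphism.

\begin{coro}\label{coro:abelian}
	Suppose that the vertex stabilisers are abelian, that $A$ is simple, and that $K_0(A)$ is a torsion group. Then the vertex stabilisers are finite, $K_0(A)$ is finite and $K_1(A)=0$.
\end{coro}

\begin{proof}
	By Theorem~\ref{thm:rigidity}(2), the graph $\Gamma$ is a finite tree. It lifts to a subtree $T_0\subseteq T$, and $G$ is generated by the stabilisers of the vertices of $T_0$ \cite[Section~I.4]{Serre}. Let $C$ be the intersection of these stabilisers. It has finite index in each of them, by local finiteness. It is central in $G$, since each of them is abelian. So $C$ fixes every translate of $T_0$, and therefore acts trivially on $T$. For $g\in C$ the unitary $u_g$ is thus central in the simple algebra $A$, which forces $g=1$.

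	Hence the stabilisers are finite. It follows that $L_1=0$, and that $L_0$ is free abelian of finite rank. By Theorem~\ref{thm:BSTW}, the cokernel of $1-\alpha_0$ is the torsion group $K_0(A)$. So this cokernel is finite, and $K_1(A)\cong\ker(1-\alpha_0)=0$.
\end{proof}

\subsection{Example: Cuntz algebras}\label{subsec:cuntz}

We finish by deciding which Cuntz algebras occur. No hypothesis on the stabilisers is needed here. The examples for even $n$ go back to Spielberg \cite{Sp91}.

\begin{thm}\label{thm:cuntz}
	Let $2\le n\le\infty$. There is a group $G$ acting on a locally finite nonsingular tree $T$ with $C(\partial T)\rtimes_r G\cong\OO_n$ if and only if $n$ is finite and even.
\end{thm}

\begin{proof}
	Let $n$ be even, and let $G=\Z/2\Z*\Z/(n+1)\Z$ act on its Bass--Serre tree. The crossed product is a unital UCT Kirchberg algebra \cite{Sp91,LS}. The edge stabilisers are trivial, so $K_0(A)=H$ and $K_1(A)=\ker(1-B)$. The relations~\eqref{eq:relations} are $e+\overline e=2e=(n+1)\overline e=u$. So $H\cong\Z/(n-1)\Z$ is generated by $e$, and also by $u=2e$ because $n-1$ is odd. Since $H$ is finite, $K_1(A)=0$. Hence $A\cong\OO_n$.

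	Conversely, suppose that $A\cong\OO_n$. Then $A$ is nuclear and has no tracial state. So the stabilisers are amenable and $T$ has more than two ends, and the results of this section apply. Recall that $K_1(A)=0$ and that $[1_A]$ generates $K_0(A)$. By Proposition~\ref{prop:comparison}, the map $1-B$ is injective and $j_*$ is an isomorphism. So $H$ is generated by $u$, and it is isomorphic to $\Z/(n-1)\Z$ if $n$ is finite, and to $\Z$ if $n=\infty$.

	Suppose that $n$ is finite and odd. Then there is a homomorphism $\mu\colon H\to\Z/2\Z$ with $\mu(u)=1$. By Theorem~\ref{thm:rigidity}(2), the graph $\Gamma$ is a finite tree, say with $m$ geometric edges. The first relation in~\eqref{eq:relations} shows that exactly $m$ edges $e$ satisfy $\mu(e)=1$. The second shows that each of the $m+1$ vertices is the range of such an edge. This is a contradiction.

	Finally, suppose that $n=\infty$. If $e_1\dots e_l$ were an embedded cycle in $\Gamma$, then by Equation~\eqref{eq:B} the nonzero element $\sum_t(e_t-\overline{e_t})$ would be fixed by $B$. So $\Gamma$ is a tree. If some vertex were the range of only one edge $e$, then $u=i(e)e$ with $i(e)\ge2$ by nonsingularity, which is impossible for a generator of $\Z$. So $\Gamma$ has no leaves, and it contains a bi-infinite reduced path $\dots e_{-1}e_0e_1\dots$. Define rational numbers $\mu(e_t)=-\mu(\overline{e_t})$ by
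	\[
	\mu(e_0)=1\qquad\text{and}\qquad i(e_{t+1})\mu(e_{t+1})=i(\overline{e_t})\mu(e_t)\quad\text{for }t\in\Z,
	\]
	and let $\mu$ vanish on $u$ and on all other edges. Then $\mu$ respects the relations~\eqref{eq:relations}. So it is a nonzero homomorphism $H\to\Q$ which vanishes on the generator $u$, and this is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD87} C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. 279 (1987).

\bibitem{AD97} C.~Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras arising from dynamical systems}, Bull. Soc. Math. France 125 (1997).

\bibitem{AS} R.~J.~Archbold and J.~S.~Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. 37 (1994).

\bibitem{Bass} H.~Bass, \emph{Covering theory for graphs of groups}, J. Pure Appl. Algebra 89 (1993).

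\bibitem{BK} H.~Bass and R.~Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. 3 (1990).

\bibitem{BMPST} N.~Brownlowe, A.~Mundey, D.~Pask, J.~Spielberg and A.~Thomas, \emph{$C^*$-algebras associated to graphs of groups}, Adv. Math. 316 (2017).

\bibitem{BSTW} N.~Brownlowe, J.~Spielberg, A.~Thomas and V.~Wu, \emph{Group actions on multitrees and the $K$-theory of their crossed products}, arXiv:2311.05285.

\bibitem{BuKr} A.~Buss and J.~Kranz, \emph{On groupoids beyond partial actions, inner amenability, and models for Kirchberg algebras}, arXiv:2604.17921.

\bibitem{CLM} G.~Cornelissen, O.~Lorscheid and M.~Marcolli, \emph{On the $K$-theory of graph $C^*$-algebras}, Acta Appl. Math. 102 (2008).

\bibitem{CHS} J.~Curda, S.~Hua and R.~Slutsky, \emph{$C^*$-algebras constructed using acyclic groups}, arXiv:2611.21817.

\bibitem{EM} H.~Emerson and R.~Meyer, \emph{Euler characteristics and Gysin sequences for group actions on boundaries}, Math. Ann. 334 (2006).

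\bibitem{ES} S.~Evington and P.~Sibbel, \emph{Principal groupoid models for stable UCT Kirchberg algebras}, arXiv:2605.30147.

\bibitem{Katsura} T.~Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras IV, pure infiniteness}, J. Funct. Anal. 254 (2008).

\bibitem{LS} M.~Laca and J.~Spielberg, \emph{Purely infinite $C^*$-algebras from boundary actions of discrete groups}, J. Reine Angew. Math. 480 (1996).

\bibitem{MR} A.~Mundey and A.~Rennie, \emph{A Cuntz--Pimsner model for the $C^*$-algebra of a graph of groups}, arXiv:2005.06141.

\bibitem{Pask} D.~Pask, \emph{The $C^*$-algebras of locally finite undirected graphs: a complete description of their $K$-theory}, arXiv:2607.08271.

\bibitem{Phillips} N.~C.~Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000).

\bibitem{Robertson} G.~Robertson, \emph{Boundary operator algebras for free uniform tree lattices}, Houston J. Math. 31 (2005).

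\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sp91} J.~Spielberg, \emph{Free-product groups, Cuntz--Krieger algebras, and covariant maps}, Internat. J. Math. 2 (1991).

\bibitem{Sp07} J.~Spielberg, \emph{Graph-based models for Kirchberg algebras}, J. Operator Theory 57 (2007).

\bibitem{Tu} J.-L.~Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem{Wu} V.~Wu, \emph{$C^*$-algebras associated to directed graphs of groups, and models of Kirchberg algebras}, arXiv:2403.02849.

\bibitem{Zhang} S.~Zhang, \emph{Certain $C^*$-algebras with real rank zero and their corona and multiplier algebras, Part I}, Pacific J. Math. 155 (1992).

\end{thebibliography}

\end{document}
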